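\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\mom}[1]{\langle#1\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Kh}{\hat K}
\newcommand{\yb}{\bar y}

\begin{document}

\title{Collective Potts heat engines with different couplings:
Exact phase coexistence without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the discontinuous transition of the all-to-all $q$-state Potts
engine in simultaneous contact with two thermal baths, for every $q\ge3$ and
arbitrary couplings to the baths. The transition point was known only for
equal couplings, where the steady state has the Gibbs form. For different
couplings detailed balance fails in a multidimensional space of densities.
We prove that coexistence is nevertheless fixed by an explicit
one-dimensional equal-area rule, and we obtain both escape barriers at
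coexistence. The only assumption is that the products $\beta_\nu V_\nu$ of
reciprocal temperature and interaction energy differ by at most a factor of
two. This covers the whole heat-engine regime whenever the temperatures differ
by at most that factor. The coexistence line is straight only for equal
couplings. The rule determines where the power drops to zero and how the
couplings limit the attainable efficiency.
\end{abstract}

\maketitle

\section{Introduction}

A heat engine made of many interacting units may work in one phase and stop
in another, so its range of operation is set by a nonequilibrium phase
transition. Mamede, Henkes and Fiore~\cite{source} introduced a minimal
example, in which Potts units interact with strength $V_\nu$ when exchanging
heat with the bath at reciprocal temperature $\beta_\nu$. They obtained the
power and the efficiency, and described the transitions by linear relations
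between $\beta_1V_1$ and $\beta_2V_2$. For $q\ge3$ states the transition is
discontinuous, and they pointed out that the mean-field equations do not decide
where the phases coexist. For equal couplings to the baths, $\Gamma_1=\Gamma_2$,
they proposed a coexistence line by analogy with equilibrium.

Later work settled two cases. For equal couplings the steady state maps exactly
onto a Gibbs distribution~\cite{mapping}, which justifies that line. For
two-state units, different couplings destroy the Gibbs form and can produce
tricritical points~\cite{ising}. There the magnetization is a one-dimensional
chain, whose large deviations can be computed directly~\cite{ptas}.
Neither approach applies to $q\ge3$ with $\Gamma_1\ne\Gamma_2$, although
different couplings are the ones that maximize the power~\cite{source}.
The nonreversible Potts dynamics of Ref.~\cite{landim} is also of another kind,
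since it preserves the Gibbs distribution.

A natural guess is to keep the $q-1$ minority densities equal and to use the
Maxwell rule for birth--death chains~\cite{geqian}. This guess needs a proof,
because without detailed balance the most probable escape path can leave a
symmetry axis~\cite{maier}. Here we prove it for all $q\ge3$ and all couplings,
provided $1/2\le\beta_1V_1/\beta_2V_2\le2$. We use Freidlin--Wentzell
theory~\cite{fw,bs} and the standard method of Hamilton--Jacobi
subsolutions (see, e.g., Ref.~\cite{dw}). The new ingredients are a monotone
quantity that identifies all attractors, and two explicit subsolutions that
control the asymmetric paths.

Section~\ref{model} defines the model. Section~\ref{result} states the
coexistence rule and its thermodynamic consequences, Sec.~\ref{proof} proves
it, and Sec.~\ref{concl} concludes. The inequalities used in the proof are
derived in the appendices.

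\section{Model}\label{model}

Each of $N$ units occupies one of the states $i=0,\dots,q-1$, with $q\ge3$.
The occupation numbers are $N_i=Nn_i$. As in Ref.~\cite{source}, bath
$\nu\in\{1,2\}$ changes one unit at a time with rate
$\Gamma_\nu e^{-\beta_\nu\Delta E^{(\nu)}/2}$, where $\Gamma_\nu>0$ and
$E^{(\nu)}=-(V_\nu/2N)\sum_iN_i(N_i-1)$. A given unit therefore jumps from $i$
to $j$ with total rate $g(n_j-n_i+1/N)$, where
\begin{equation}
g(m)=\Gamma_1e^{t_1m}+\Gamma_2e^{t_2m},\qquad
K_\nu=2t_\nu=\beta_\nu V_\nu .
\end{equation}
We label the baths so that $K_1\ge K_2$ and assume throughout that
\begin{equation}\label{range}
0<K_2\le K_1\le2K_2 .
\end{equation}
Put $\bar K=(K_1+K_2)/2$, $\kappa=(K_1-K_2)/4$ and
$\delta=(\Gamma_1-\Gamma_2)/(\Gamma_1+\Gamma_2)$. Then $\kappa\le K_2/4$ and
$\kappa\le\bar K/6$. The logarithmic ratio of forward and backward rates is the
odd function
\begin{align}
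f(m)&=\log\frac{g(m)}{g(-m)}
=\bar Km+2\,{\rm artanh}(\delta\tanh\kappa m),\label{f}\\
f'(m)&=\bar K+\frac{2\delta\kappa}{1+(1-\delta^2)\sinh^2\kappa m}.
\end{align}
For $m\ge0$ it is convex if $\delta\le0$ and concave if $\delta>0$. Its slope
satisfies $K_-\le f'\le K_+$, where
\begin{equation}\label{Kpm}
\begin{aligned}
(K_-,K_+)&=(K_2,\bar K), & K_+&\le\tfrac32K_- &&(\delta\le0),\\
(K_-,K_+)&=(\bar K,K_1), & K_+&\le\tfrac43K_- &&(\delta>0).
\end{aligned}
\end{equation}

A unit that cycles through three states has a cycle affinity of the form
$f(m)+f(m')-f(m+m')$. This vanishes identically only when $f$ is linear, that
is, when $\Gamma_1=\Gamma_2$ or $K_1=K_2$. In all other cases the total rates
violate detailed balance.

\section{Phase coexistence for two simultaneous thermal reservoirs}
\label{result}

\subsection{Equal-area rule}

Write $k=q-1$. On the \emph{symmetric line} one density equals $x\ge1/q$ and
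the others equal $\yb=(1-x)/k$. The order parameter is $m=x-\yb=(qx-1)/k$.
For $N\to\infty$ the motion along this line is $\dot x=k(J_+-J_-)$, with
$J_+=\yb g(m)$ and $J_-=xg(-m)$. Its direction is given by the sign of
\begin{equation}
\lambda(x)=\log\frac{J_+}{J_-}=f(m)-L(m),\qquad
L(m)=\log\frac{1+km}{1-m}.
\end{equation}
Appendix~\ref{apa} shows that $\lambda$ is positive either nowhere or on a single
interval $(x_s,x_*)$. In the latter case $x_*$ defines $q$ equivalent ordered
states $o$. The disordered state $d$, at $x=1/q$, is locally stable if and only if
$f'(0)<q$. When both phases are locally stable, $x_s$ is the saddle between them
and we set
\begin{equation}
\Delta_\uparrow=-\int_{1/q}^{x_s}\lambda\,dx,\qquad
\Delta_\downarrow=\int_{x_s}^{x_*}\lambda\,dx .
\end{equation}

\textit{Main result.} Let $q\ge3$ and $\Gamma_1,\Gamma_2>0$, and assume
Eq.~(\ref{range}). Let $m_*$ be the largest root of $f=L$ in $[0,1)$, and define
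\begin{equation}\label{maxwell}
\cM=\int_0^{m_*}\log\left[
\frac{(1-m)\sum_\nu\Gamma_\nu e^{\beta_\nu V_\nu m/2}}
{[1+(q-1)m]\sum_\nu\Gamma_\nu e^{-\beta_\nu V_\nu m/2}}\right]dm .
\end{equation}
As $N\to\infty$, the steady-state distribution concentrates, exponentially in $N$,
\begin{itemize}
\item on the disordered state if $m_*=0$ or $\cM<0$;
\item on the $q$ ordered states if $\cM>0$.
\end{itemize}
The coexistence line is therefore $\cM=0$ with $m_*>0$. Moreover, when both
phases are locally stable, the least actions $\cV$ for passing between them,
taken over all paths in the space of densities, satisfy
\begin{align}
\cV(d,o)&=\Delta_\uparrow,\label{up}\\
\cV(o,d)&=\Delta_\downarrow\quad\text{if }\cM\le0,\qquad
\cV(o,d)>\Delta_\uparrow\quad\text{if }\cM>0 .\label{down}
\end{align}
Note that $\Delta_\downarrow-\Delta_\uparrow=(k/q)\cM$.

\subsection{Equal versus different couplings}

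We shall use the constants
\begin{equation}
\ell=\log k,\qquad m_c=\frac{q-2}{q-1},\qquad K_c=\frac{2\ell}{m_c}.
\end{equation}
The equilibrium model, for which $f=Km$, has its transition at $K=K_c$, with
$m_*=m_c$~\cite{wu}. The reflection $x\to1-x$ sends $m$ to $m_c-m$, and
\begin{equation}\label{refl}
L(m)+L(m_c-m)=2\ell,\qquad \int_0^{m_c}L\,dm=\tfrac12K_cm_c^2 .
\end{equation}

Equation~(\ref{maxwell}) has four direct consequences. First, for
$\Gamma_1=\Gamma_2$ it gives $K_1+K_2=2K_c$, the line of
Refs.~\cite{source,mapping}.

Second, define the weighted mean
\begin{equation}
K_w=f'(0)=\frac{\Gamma_1K_1+\Gamma_2K_2}{\Gamma_1+\Gamma_2}.
\end{equation}
If $\delta\kappa\neq0$ and $m>0$, then $f(m)/m$ lies strictly between $\bar K$
and $K_w$. Comparison with equilibrium shows that, at coexistence with $K_1>K_2$,
\begin{equation}
\bar K<K_c<K_w\quad(\Gamma_1>\Gamma_2),\qquad
K_w<K_c<\bar K\quad(\Gamma_1<\Gamma_2).
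\end{equation}

Third, the line is curved whenever $\Gamma_1\ne\Gamma_2$. Indeed
$f=K_wm-\frac23\delta(1-\delta^2)\kappa^3m^3+O(\kappa^5)$, and $\cM$ is
stationary with respect to its upper limit. Hence $\cM=0$ gives
\begin{equation}\label{cubic}
K_w=K_c+\frac{m_c^2\,\Gamma_1\Gamma_2(\Gamma_1-\Gamma_2)}
{48(\Gamma_1+\Gamma_2)^3}(K_1-K_2)^3+O\big((K_1-K_2)^5\big).
\end{equation}
No linear relation between $\beta_1V_1$ and $\beta_2V_2$, with coefficients
depending only on $q$ and the couplings, can describe this transition.

Fourth, for $q\to\infty$ at fixed couplings and fixed $K_1/K_2\in(1,2]$,
\begin{equation}\label{largeq}
K_1+K_2=4\log\frac{q\,\Gamma_2}{\Gamma_1}+o(1).
\end{equation}
To see this, write $f=\bar Km+\log(\Gamma_1/\Gamma_2)+O(e^{-2\kappa m})$.
At coexistence $K_-\le K_c\le K_+$, so $\kappa$ is of order $\log q$ and
$\bar K\ge3K_c/4$. It follows that $1-m_*\le q^{-1/4}$ for large $q$. The upper
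limit in Eq.~(\ref{maxwell}) can then be replaced by $1$ with error $o(1)$, and
$\int_0^1L\,dm=(q/k)\log q$ gives Eq.~(\ref{largeq}).

\subsection{Power and efficiency}

Let bath 1 be the cold one. The system works as a heat engine for $V_1<V_2$ and
$K_1>K_2$, that is, for $1<K_1/K_2<\beta_1/\beta_2$. Condition~(\ref{range})
thus covers the whole engine regime when $\beta_1\le2\beta_2$. This includes the
values $\beta_1=2$, $\beta_2=1$ used in Ref.~\cite{source}.

The heat currents per unit converge uniformly to continuous functions of the
densities, which vanish at $d$. Their steady averages therefore tend to their
values in the selected phase. The power per unit tends to zero on the disordered
side. For $\cM>0$ it tends to the ordered-branch value of Ref.~\cite{source},
\begin{equation}
-\mom{\mathcal P}=(V_2-V_1)\,
\frac{2k\,\Gamma_1\Gamma_2\,m_*\sinh(2\kappa m_*)}{g(m_*)+kg(-m_*)},
\qquad \eta=1-\frac{V_1}{V_2}.
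\end{equation}
For $m>0$, $f$ increases with $K_1$, and also with $\Gamma_1/\Gamma_2$ when
$K_1>K_2$. Suppose that $\beta_1\le2\beta_2$, that $\beta_2V_2<K_c$, and that the
system is ordered at $V_1=V_2$. As $V_1$ is lowered, the steady power then jumps
to zero at the unique coexistence point $V_{1c}$. The supremum of the efficiency
at nonzero power is $1-V_{1c}/V_2$. It lies below the Carnot value and increases
strictly with $\Gamma_1/\Gamma_2$.

\section{Beyond the symmetric line: Proof of the rule}\label{proof}

\subsection{Steady state and escape costs}

Fluctuations of $n=(n_0,\dots,n_{q-1})$ are governed by the Hamiltonian
\begin{equation}
H(n,p)=\sum_{i\ne j}n_i\,g(n_j-n_i)\left(e^{p_j-p_i}-1\right).
\end{equation}
The action of a path is $\int\sup_p[p\cdot\dot n-H(n,p)]\,dt$. The quasipotential
$\cV(n,n')$ is its infimum over all paths of any duration from $n$ to $n'$. Two
points are called equivalent if $\cV$ vanishes in both directions.

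We use the following result of Borkar and Sundaresan
(Ref.~\cite{bs}, Theorem 2.2). Suppose that the single-unit rates are Lipschitz
and bounded away from zero, in which case $\cV$ is continuous. Suppose also that
every $\omega$-limit set of the mean-field flow lies in one of finitely many
equivalence classes $C_a$. Then the steady state obeys a large deviation
principle with speed $N$ and rate
\begin{equation}
\min_a[W_a+\cV(C_a,n)]-\min_aW_a .
\end{equation}
Here $W_a$ is the least total cost $\cV$ of a spanning tree of the classes
directed towards $C_a$. The minimum of $W_a$ is attained only at stable classes,
those that cannot be left at zero cost. For these, the other classes can be
omitted from the trees (Ref.~\cite{fw}, Chap.~6, Sec.~4). The shift $1/N$ in our
rates is immaterial: these results use only the Markov property and the
finite-time large deviation principle, which the shift does not
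change~\cite{drw}.

Lower bounds on the action follow by choosing $p=\nabla U$. If
$H(n,\nabla U)\le0$ along a path, then
\begin{equation}\label{sub}
\text{action}\ \ge\ U(\text{end})-U(\text{start}).
\end{equation}
For upper bounds, take $p_j-p_0=\lambda$ for all $j\ne0$ on the symmetric line.
This exchanges $J_+$ and $J_-$ and gives $H=0$. Reversed relaxation along the
line thus costs $\int|\lambda|\,dx$, so that
\begin{equation}\label{upper}
\cV(d,o)\le\Delta_\uparrow,\qquad \cV(o,d)\le\Delta_\downarrow .
\end{equation}

\subsection{Attractors of the mean-field dynamics}

The mean-field equations read $\dot n_i=v(n_i)$, with
\begin{equation}
v(y)=\sum_\nu\Gamma_\nu\left(A_\nu e^{t_\nu y}-B_\nu\,ye^{-t_\nu y}\right),
\end{equation}
where $A_\nu=\sum_jn_je^{-t_\nu n_j}$ and $B_\nu=\sum_je^{t_\nu n_j}$ are the
same for all $i$. In the variable $\phi=e^{t_1y}$ every density obeys
$\dot\phi=w(\phi)$, with $w=t_1\phi v$. At fixed $A_\nu$ and $B_\nu$,
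\begin{equation}
t_1\phi\,w''=\sum_\nu\Gamma_\nu\Big\{A_\nu t_\nu(t_\nu+t_1)e^{t_\nu y}
+B_\nu\big[2t_\nu-t_1+t_\nu(t_1-t_\nu)y\big]e^{-t_\nu y}\Big\}.
\end{equation}
Equation~(\ref{range}) gives $t_\nu\le t_1\le2t_\nu$. Hence $w''\ge2c_0$ for a
constant $c_0>0$, uniformly in time.

Equal densities remain equal and unequal ones never cross. If there are at least
three distinct values, let $\phi_a>\phi_b>\phi_c$ correspond to the largest, the
second largest and the smallest. Convexity gives
\begin{equation}
\frac{d}{dt}\log\frac{\phi_b-\phi_c}{\phi_a-\phi_b}
=\frac{w(\phi_b)-w(\phi_c)}{\phi_b-\phi_c}
-\frac{w(\phi_a)-w(\phi_b)}{\phi_a-\phi_b}\le-c_0(\phi_a-\phi_c).
\end{equation}
If $\int^\infty(\phi_a-\phi_c)\,dt$ diverges, then $\phi_b-\phi_c\to0$. If it
converges, then $\phi_a-\phi_c\to0$ by uniform continuity. Every trajectory
therefore approaches the invariant segment on which the initially largest
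densities share one value and all the others share a second value, no larger than
the first. The flow on this segment is one-dimensional and analytic, with
finitely many zeros. An $\omega$-limit set is connected and chain recurrent, so
it is a single fixed point. This verifies the hypothesis of Ref.~\cite{bs}.

An arbitrarily small displacement makes the largest density unique, after which
the flow leads to a symmetric line. Since $\cV$ is continuous, from any point one
can reach at zero cost either an ordered state or, if $f'(0)<q$, the state $d$.

These states are asymptotically stable. Along the line this follows from
Appendix~\ref{apa}. At $d$ all eigenvalues coincide by symmetry. At $o$ the
transverse perturbations leave $A_\nu$ and $B_\nu$ unchanged to first order, so
their eigenvalue is $v'(\yb)$. This is the slope of the strictly convex function
$w$ at the smaller of its two zeros, and it is negative. The stable classes are
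therefore exactly these states.

If only one phase is stable, the main result follows. Otherwise let
$\gamma=\min\{\cV(o,d),\cV(o,o')\}$, with $o'\neq o$ another ordered state. By
permutation symmetry the optimal trees cost $W_d=\cV(o,d)+k\gamma$ and
$W_o=\cV(d,o)+k\gamma$. Thus
\begin{equation}
W_d-W_o=\cV(o,d)-\cV(d,o),
\end{equation}
and it remains to prove Eqs.~(\ref{up}) and (\ref{down}). From now on both phases
are stable, so that
\begin{equation}\label{bist}
t_1\le K_2\le K_-\le f'(0)<q .
\end{equation}

\subsection{Escape from the disordered phase}

For a general state write $n=(x,y_1,\dots,y_k)$. Define $\yb$, $m$, $J_\pm$ and
$\lambda$ from $x$ as before, and put $z_j=y_j-\yb$ and $\rho_j=y_j/\yb$. For
$0\le\tau\yb\le1$ and any real $\tau'$,
\begin{equation}\label{tangent}
\sum_j\rho_je^{-\tau z_j}\le k\le\sum_je^{\tau'z_j}.
\end{equation}
The right inequality is Jensen's. The left one follows by summing
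$\rho e^{-\tau\yb(\rho-1)}\le\rho^{1-\tau\yb}\le1+(1-\tau\yb)(\rho-1)$.

Let $x$ be the largest density and take
$U=-\int_{1/q}^{\min(x,x_s)}\lambda\,dx'$. Along a path, $\dot x$ equals at almost
every time the velocity of any component that attains the maximum, so
Eq.~(\ref{sub}) applies. For $x>x_s$ we have $H=0$. For $x\le x_s$ we have
$\lambda\le0$, and $t_\nu\yb\le1$ by Eq.~(\ref{bist}). Equation~(\ref{tangent})
then gives
\begin{align}
H&=(e^{\lambda}-1)\sum_jx\,g(z_j-m)+(e^{-\lambda}-1)\sum_jy_j\,g(m-z_j)
\nonumber\\
&\le k\left[(e^\lambda-1)J_-+(e^{-\lambda}-1)J_+\right]=0 .
\end{align}
Hence $\cV(d,o)\ge\Delta_\uparrow$, which with Eq.~(\ref{upper}) proves
Eq.~(\ref{up}).

\subsection{Escape from the ordered phase}

Equation~(\ref{tangent}) shows that unequal minority densities \emph{help} the
majority to decay. We must show that creating such an asymmetry costs at least as
much as it saves. Define the constants
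\begin{equation}\label{const}
(\Kh,Y,c)=\begin{cases}
(10/3,\ 15/8,\ 3/20), & q=3,\\
(K_+,\ 3K_c/4,\ 1/3), & q=4,\\
(K_+,\ 3K_c/4,\ 1/2), & q\ge5,
\end{cases}
\qquad \hat x=1-\frac{Y}{\Kh}.
\end{equation}
Now $x=n_0$ is the density of the state that initially holds the majority. With
$\lambda_+=\max(\lambda,0)$, take
\begin{equation}\label{U}
U=\int_x^1\lambda_+\,dx'+D,\qquad
D=\sum_j\Big(y_j\log\rho_j-z_j-\frac{\Kh}{2}z_j^2\Big),
\end{equation}
so that $U(o)=0$. The $j$th term of $D$ is $\int_{\yb}^{y_j}\chi\,dy$, where
\begin{equation}
\chi(y)=\log(y/\yb)-\Kh(y-\yb).
\end{equation}
For $x\ge\hat x$ we have $\Kh\yb\le Y/k<1$. Then $\chi$ is negative and
increasing on $(0,\yb)$, and positive between $\yb$ and its second zero
$y_\dagger(x)$. We set $y_\dagger(1)=\infty$.

Consider the region where $x\ge\max(\hat x,1/q)$ and all $y_j\le y_\dagger$.
Every term of $D$ is nonnegative there. Appendices~\ref{apc} and \ref{apd} prove
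that in this region
\begin{align}
H(n,\nabla U)&\le0,\label{HU}\\
D&>c\Kh(x-\hat x)^2\quad\text{if some }y_j=y_\dagger .\label{wall}
\end{align}

Suppose we find a level $x_1$ with $\max(\hat x,7/16)\le x_1<x_*$, and a function
$\lambda_1$ on $[x_1,1]$, such that
\begin{equation}\label{comp}
0\le\lambda_1\le\lambda_+,\qquad
\int_{x_1}^x\lambda_1\,dx'\le c\Kh(x-\hat x)^2\quad(x\ge x_1).
\end{equation}
Every path from $o$ to $d$ leaves the set
$\{x>x_1,\ \max_jy_j<y_\dagger\}$. If it first leaves through $x=x_1$, then
$U\ge\int_{x_1}^1\lambda_+\,dx$ at that moment. If it first leaves through
$y_j=y_\dagger$, then $U>\int_{x_1}^1\lambda_1\,dx$ by Eqs.~(\ref{wall}) and
(\ref{comp}). Equation~(\ref{sub}) yields
\begin{equation}\label{lower}
\cV(o,d)\ge\int_{x_1}^1\lambda_1\,dx .
\end{equation}
The exit set is compact, so the inequality is strict if
$\int_{x_1}^1(\lambda_+-\lambda_1)\,dx>0$. We construct $\lambda_1$ in two cases,
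using $dm/dx=q/k$ and $dL/dx=1/[x(1-x)]\ge4$.

\textit{Case $K_-\le K_c$.} Rescale $K_\nu\to\theta K_\nu$. This preserves
Eq.~(\ref{range}) and replaces $\lambda$ by $\lambda^\theta=f(\theta m)-L(m)$,
which increases with $\theta$. Across the bistable range,
$\Delta_\downarrow-\Delta_\uparrow$ increases continuously from a negative to a
positive value. It vanishes at a unique $\theta_c$, and $\cM\le0$ if and only if
$\theta_c\ge1$. Take $\theta=\min(1,\theta_c)$, let $x_1$ be the saddle of
$\lambda^\theta$, and put $\lambda_1=\lambda^\theta_+$.

Appendix~\ref{apb} shows that the saddle at coexistence lies at or above $1/2$
for $\delta\le0$, and at or above $7/16$ for $\delta>0$. Lowering $\theta$ raises
the saddle, so these bounds hold for $x_1$. For $q=3$ we have $\hat x=7/16$. For
$q\ge4$, Eq.~(\ref{Kpm}) gives $\hat x\le1/2$ and $\hat x\le7/16$ in the
respective cases. Thus $x_1\ge\hat x$.

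Since $f'\le\Kh$ on $[0,1]$ (Appendix~\ref{apc}),
\begin{equation}
d\lambda^\theta/dx\le\Kh q/k-4\le2c\Kh .
\end{equation}
The last step is an equality for $q=3$ and follows from $\Kh<3q/2$ for $q\ge4$.
Hence Eq.~(\ref{comp}) holds. If $\cM\le0$, Eq.~(\ref{lower}) gives
$\cV(o,d)\ge\Delta_\downarrow$, matching Eq.~(\ref{upper}). If $\cM>0$, it gives
$\cV(o,d)\ge\Delta_\downarrow(\theta_c)=\Delta_\uparrow(\theta_c)>\Delta_\uparrow$.

\textit{Case $K_->K_c$.} Here $\cM>0$ by Eq.~(\ref{refl}). We compare with the
equilibrium function $\lambda^e=K_-m-L\le\lambda$, whose saddle is $x_e>1/q$. Put
$r=K_-/K_c$, so that $1<r<q/2$. Direct substitution gives
\begin{equation}
\lambda^e\Big(\frac1{2r}\Big)=\log(2r-1)-\frac{2(r-1)\ell}{k-1}.
\end{equation}
This is strictly concave in $r$ and vanishes at $r=1$ and $r=q/2$. It is
therefore positive, and $x_e<K_c/(2K_-)$.

Take $x_1=1-x_e$, which exceeds both $1/2$ and $\hat x$. Let
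$\lambda_1(x)=-\lambda^e(1-x)$ on $[x_1,1-1/q]$ and $\lambda_1=0$ beyond. By
Eq.~(\ref{refl}), $\lambda^e(x)+\lambda^e(1-x)=(K_--K_c)m_c>0$. Hence
$0\le\lambda_1<\lambda$ on that interval.

The slope of $\lambda_1$ is at most $K_-q/k-4$. For $q=3$ this is less than
$2c\Kh=1$, and Eq.~(\ref{comp}) follows. For $q\ge4$ it is less than $K_-$, so
\begin{equation}
\int_{x_1}^x\lambda_1\,dx'\le\frac{[K_c/2-K_-(1-x)]^2}{2K_-}
\le\frac{\Kh}{3}(x-\hat x)^2 .
\end{equation}
In the last step we lowered $K_-$ to $2\Kh/3$, which can only increase the middle
expression. Thus Eq.~(\ref{comp}) holds again, and
\begin{equation}
\cV(o,d)>-\int_{1/q}^{x_e}\lambda^e\,dx\ge\Delta_\uparrow .
\end{equation}
This proves Eq.~(\ref{down}) and completes the proof of the main result.

\section{Conclusions}\label{concl}

Phase coexistence in the all-to-all Potts engine obeys the equal-area rule
$\cM=0$ for every $q\ge3$ and every pair of couplings, as long as
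$1/2\le\beta_1V_1/\beta_2V_2\le2$. The linear law of
Refs.~\cite{source,mapping} is the special case $\Gamma_1=\Gamma_2$. For different
couplings the line bends according to Eq.~(\ref{cubic}), and a stronger coupling
to the cold bath keeps the engine running up to a higher efficiency.

The factor of two enters both the classification of attractors and the barrier
estimates. We do not know whether the rule survives for all larger ratios, or
whether asymmetric escape paths eventually take over. The analysis also leaves
open the subexponential weights of the phases on the line itself, and it does not
cover finite switching rates or lattices.

\appendix

\section{Fixed points on the symmetric line}\label{apa}

Let $\xi(m)=\Gamma_1e^{t_1m}/g(m)$. Then
\begin{equation}\label{cum}
(\log g)'=t_1-2\kappa(1-\xi),\quad (\log g)''=4\kappa^2\xi(1-\xi),\quad
(\log g)'''=8\kappa^3\xi(1-\xi)(1-2\xi).
\end{equation}
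Since $|\xi(1-\xi)(1-2\xi)|\le1/(6\sqrt3)$ and $f'\ge K_2\ge4\kappa$,
\begin{equation}\label{fder}
|f''|\le\kappa^2\le f'^2/16,\qquad |f'''|\le1.54\,\kappa^3 .
\end{equation}
The derivatives of $L$ with respect to $m$ satisfy
\begin{equation}\label{Lder}
L'=\frac{k/q}{x(1-x)},\qquad L''=(2x-1)L'^2,\qquad L'''\ge32(k/q)^3>9 .
\end{equation}

We claim that $L'-f'$ has at most two zeros, counted with multiplicity. If
$\kappa\le3/2$, it is strictly convex. If $\kappa>3/2$, then $f'>6$, so any zero
has $x(1-x)<1/6$ and $|2x-1|>1/\sqrt3$. At such a zero $L''-f''$ is nonzero and
has the sign of $2x-1$. There is thus at most one zero on each side of $x=1/2$.

It follows that $\lambda$ has at most three zeros with multiplicity, including
$x=1/q$. In addition, $\lambda\to-\infty$ as $x\to1$, $L'(0)=q$, and
$L''(0)<0=f''(0)$. If $f'(0)\ge q$, then $\lambda$ is positive from $1/q$ up to a
simple zero $x_*$. If $f'(0)<q$, either $\lambda\le0$ everywhere, or $\lambda$ is
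positive exactly between two simple zeros $x_s<x_*$.

\section{Position of the saddle at coexistence}\label{apb}

At coexistence $\int_0^m(f-L)\,dm'\le0$ for all $m$. By Eq.~(\ref{refl}),
\begin{equation}\label{nec}
\int_0^{m_c}f\,dm\le\tfrac12K_cm_c^2=\ell m_c,
\end{equation}
and in particular $K_-\le K_c$. Here and in Appendix~\ref{apd} we use
\begin{equation}
T(u)=\frac u2\coth\frac u2-1=\sum_{i\ge1}\frac{2u^2}{u^2+4\pi^2i^2}.
\end{equation}
The ratio $T(u)/u^2$ decreases. The ratio $T(u)/u$, which is half the Langevin
function of $u/2$, increases.

\textit{Case $\delta\le0$.} Convexity and Eq.~(\ref{nec}) give
$f(m_c/2)\le\ell$, that is, $\lambda(1/2)\le0$. On $[1/q,1/2]$ the function
$\lambda$ is strictly convex and cannot have three zeros, so $x_*>1/2$. Hence
$x_s\ge1/2$.

\textit{Case $\delta>0$.} By Eqs.~(\ref{fder}) and (\ref{Lder}), $L''-f''<0$ at
every zero of $L'-f'$ with $x\le7/16$. There is at most one such zero, so
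$x_*>7/16$. To prove $x_s\ge7/16$ it suffices to exclude $\lambda(7/16)>0$.

At $x=7/16$ we have $m=m_0=(1-a)m_c/2$ and $L=\ell-\omega$, where
$a=\frac18\coth(\ell/2)\le3/8$ and $\omega=\log(9/7)<0.2514$. If $\lambda(7/16)>0$,
then
\begin{equation}
K'\equiv\frac{f(m_0)}{m_0}>K_c\,\frac{1-\omega/\ell}{1-a}.
\end{equation}
By concavity $f\ge K'm$ on $[0,m_0]$. For $m\ge m_0$, the bounds
$|f''|\le\kappa^2$ and $f'\ge\frac34K_+\ge\frac34K'$ give
\begin{equation}\label{loss}
K'm-f(m)\le\min\left\{\tfrac12\kappa^2m(m-m_0),\ \tfrac14K'(m-m_0)\right\}.
\end{equation}
Equation~(\ref{nec}) is contradicted if the integral of the right side over
$[m_0,m_c]$ is less than $(K'-K_c)m_c^2/2$.

For $\log2\le\ell\le6$ we use the first bound. Since
$\kappa m_c\le K_cm_c/6=\ell/3$ and $(1-a)(1+a)^2\le32/27$, its integral is at most
\begin{equation}
\frac{m_c\ell^2(1+a)^2(5-a)}{864}<\frac{0.007\,\ell^2m_c}{1-a}.
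\end{equation}
On the other hand, $(K'-K_c)m_c^2/2>m_c(a\ell-\omega)/(1-a)$. Because
$a\ell=[1+T(\ell)]/4$ and $T(\ell)/\ell^2\ge T(6)/36>1/18$,
\begin{equation}
a\ell-\omega>\ell^2/72-0.0014>0.007\,\ell^2 ,
\end{equation}
which gives the contradiction.

For $\ell>6$ we use the second bound, whose integral is $K'm_c^2(1+a)^2/32$. Here
$0.125<a<0.126$, and
$1-K_c/K'>a-\omega/\ell>0.083>(1+a)^2/16$. This gives the contradiction again.

\section{The Hamiltonian inequality}\label{apc}

\textit{Properties of $\Kh$.} The even function $\epsilon=\Kh-f'$ satisfies
\begin{equation}\label{eps}
\epsilon\ge0,\qquad \epsilon'\le t_2\,\epsilon\qquad\text{on }[0,1].
\end{equation}
For $\delta\le0$ we have $\epsilon'\le0$, so only $\epsilon\ge0$ needs checking.
It holds by definition for $q\ge4$. For $q=3$, Eq.~(\ref{bist}) gives
$\kappa<3/4$, so $f'\le f'(0)+0.77\kappa^3<10/3$.

For $\delta>0$ and $q\ge4$, Eq.~(\ref{cum}) gives
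$\epsilon(m)\ge2\kappa[1-\xi(-m)]$ and
$\epsilon'(m)\le4\kappa^2[1-\xi(-m)]$, and we use $2\kappa\le t_2$. For
$\delta>0$ and $q=3$ we have $\epsilon>1/3$ and $\kappa<1/2$, so
$\epsilon'\le\kappa^2\le t_2/4$. This proves Eq.~(\ref{eps}). In particular
$\Kh\ge K_2\ge t_1$.

Assume first that all $y_j>0$. The gradient of Eq.~(\ref{U}) is
$p_j-p_0=\lambda_++\chi_j$, where $\chi_j=\chi(y_j)$ has the sign of $z_j$ (signs
are understood in the weak sense). Split $H=H_0+H_1$, where $H_0$ contains the
jumps into and out of state $0$.

\textit{Jumps involving state $0$.} Define
\begin{equation}
G(z)=\frac{g(z-m)}{g(-m)},\qquad I(z)=\int_0^z\epsilon(m-z')\,dz',\qquad
\Theta=G\,(e^I-1).
\end{equation}
The function $G$ is a convex combination of the $e^{t_\nu z}$, and $\Theta$ has
the sign of $z$. We have $xg(z_j-m)=J_-G_j$ and
$y_jg(m-z_j)e^{-\chi_j}=J_+(G_j+\Theta_j)$. Therefore
\begin{equation}
H_0=\sum_j\left(e^{\lambda_++\chi_j}-1\right)
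\left[(J_--J_+e^{-\lambda_+})G_j-J_+e^{-\lambda_+}\Theta_j\right].
\end{equation}
Note that $(e^{\chi_j}-1)\Theta_j\ge0$ for each $j$.

If $\lambda\le0$, then $H_0\le(J_--J_+)\sum_j(e^{\chi_j}-1)G_j$. This is
nonpositive, because
$\sum_j\rho_je^{-(\Kh-t_\nu)z_j}\le\sum_je^{t_\nu z_j}$ by Eq.~(\ref{tangent}).

If $\lambda>0$, then
\begin{equation}
H_0=-J_+\sum_j(e^{\chi_j}-1)\Theta_j-(J_+-J_-)\sum_j\Theta_j ,
\end{equation}
and it suffices to show that $\sum_j\Theta_j\ge0$. Here
$\chi(x)=L-\Kh m<0$, so $y_j\le y_\dagger<x$ and $m-z_j\in[0,1]$. For $z\ge0$,
Eq.~(\ref{eps}) gives $I\ge\epsilon(m)ze^{-t_2z}$, while $G\ge e^{t_2z}$. For
$z\le0$ it gives $|I|\le\epsilon(m)|z|e^{t_2|z|}$, while $G\le e^{-t_2|z|}$. In
both cases $\Theta\ge GI\ge\epsilon(m)z$. Since $\sum_jz_j=0$, we get $H_0\le0$.

\textit{Jumps among the other states.} Define $E_j=e^{\Kh z_j/2}$ and
\begin{equation}
S(z)=2\sqrt{g(z)g(-z)}\,\sinh\frac{\Kh z-f(z)}2,\qquad
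Z(y)=\sum_iE_i\,S(y-y_i).
\end{equation}
The function $S$ is odd. It is nondecreasing on $[-1,1]$, because
$\epsilon\ge0$ and
$g(z)g(-z)=\Gamma_1^2+\Gamma_2^2+2\Gamma_1\Gamma_2\cosh2\kappa z$. Hence $Z$ is
nondecreasing and $\sum_jE_jZ(y_j)=0$. Exchanging the indices in the loss terms,
\begin{equation}
H_1=\sum_{i,j\ge1}y_j\left[g(y_j-y_i)e^{-\Kh(y_j-y_i)}-g(y_i-y_j)\right]
=-\yb\sum_j(e^{\chi_j}-C)E_jZ(y_j)
\end{equation}
for any constant $C$.

If $Z(\yb)\le0$, take $C=1$. The last sum equals
\begin{equation}
\sum_j(e^{\chi_j}-1)E_j[Z(y_j)-Z(\yb)]
+Z(\yb)\sum_j\left(\rho_je^{-\Kh z_j/2}-e^{\Kh z_j/2}\right).
\end{equation}
The first part is nonnegative term by term, and the second is nonnegative by
Eq.~(\ref{tangent}). If $Z(\yb)>0$, then $Z$ vanishes at some
$y'\in[\min_jy_j,\yb)$. Take $C=e^{\chi(y')}$. Both $e^{\chi_j}-C$ and $Z(y_j)$
then have the sign of $y_j-y'$. In either case $H_1\le0$, which proves
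Eq.~(\ref{HU}).

\textit{Vanishing densities.} For paths that touch $y_j=0$, replace
$y_j\log\rho_j$ in $U$ by $(y_j+h)\log[(y_j+h)/(\yb+h)]$ with $h>0$. The resulting
$U_h$ is $C^1$ and tends to $U$ as $h\to0$. Since $y_j/(y_j+h)\le1$,
$H(n,\nabla U_h)$ is bounded above uniformly in $h$. For $x<1$ its upper limit is
at most the continuous extension of $H(n,\nabla U)$, and at $x=1$ it is zero.
Fatou's lemma then gives Eq.~(\ref{sub}) for these paths too.

\section{Cost of a large minority}\label{apd}

Suppose that $y_1=y_\dagger$, and put
$u=\Kh(y_\dagger-\yb)=\log(y_\dagger/\yb)$. Then $0<u\le\ell$, because
$y_1\le k\yb$. Also $\Kh\yb=b(u)$, where $b(u)=u/(e^u-1)$.

The first term of $\Kh D$ equals $uT(u)$. A term with $z_j<0$ is at least
$\frac12(1/b-1)(\Kh z_j)^2\ge\frac u4(\Kh z_j)^2$. There are at most $k-1$ such
terms, and their values of $\Kh|z_j|$ add up to at least $u$. Hence
\begin{equation}
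\Kh D\ge\Lambda(u)\equiv uT(u)+\frac{u^3}{4(k-1)}
\ge\Lambda(\ell)\,\frac{u^3}{\ell^3}.
\end{equation}
Since $\Kh(x-\hat x)=Y-kb(u)\ge0$, Eq.~(\ref{wall}) follows from
\begin{equation}\label{goal}
\Lambda(u)>c\,[Y-kb(u)]^2 .
\end{equation}
To prove this, we use that $b$ is convex, and that $u^3/(u-u_0)^2$ decreases on
$(u_0,3u_0]$ to its minimum $27u_0/4$.

For $q=3$, the tangent bound $b\ge1-u/2$ gives $Y-2b\le u-1/8$. Moreover
$\Lambda>u^3/4\ge\frac{27}{128}(u-1/8)^2$, and $27/128>3/20$.

For $q\ge4$, put $Y_c=kb(\ell)=k\ell/(k-1)=K_c/2$, so that $Y=3Y_c/2$. The tangent
to $b$ at $\ell$ gives
\begin{equation}
Y-kb(u)\le\zeta Y_c(u-u_0),\qquad
\zeta=\frac{k}{k-1}-\frac1\ell,\qquad u_0=\ell-\frac1{2\zeta}.
\end{equation}
For $q=4$ we have $\zeta Y_c<0.972$, $u_0>1/4$ and
$\Lambda(\ell)/\ell^3>0.206$. Equation~(\ref{goal}) follows from
$0.206\times27/16>0.972^2/3$.

For $q\ge5$ we have $\zeta\ell=Y_c-1>3/4$, so $\ell<3u_0$. It is then enough to
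check $u=\ell$, where the requirement $\Lambda(\ell)>Y_c^2/8$ reads
\begin{equation}
\frac{T(\ell)}{\ell}+\frac{\ell}{4(k-1)}>\frac18+\frac{2k-1}{8(k-1)^2}.
\end{equation}
For $k=4$ the left side exceeds $0.227$ and the right side is $2/9$. For $k\ge5$
the inequality holds term by term, since $T(\ell)/\ell>0.128$ and $\ell>1.6$.

\begin{thebibliography}{99}

\bibitem{source} I.~N. Mamede, V.~T. Henkes, and C.~E. Fiore,
Collective heat engines via different interactions: Minimal models,
thermodynamics and phase transitions, arXiv:2508.06438 (2025).

\bibitem{mapping} I.~N. Mamede, C.~E. Fiore, G.~A.~L. For\~ao, K. Proesmans,
and A.~P. Vieira, Exact mapping of nonequilibrium to equilibrium phase
transitions for systems in contact with two thermal baths,
arXiv:2511.02127 (2025).

\bibitem{ising} I.~N. Mamede, B. Cleuren, and C.~E. Fiore,
Universal features of nonequilibrium Ising models in contact with two thermal
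reservoirs, arXiv:2604.01926 (2026).

\bibitem{ptas} K. Ptaszy\'nski and M. Esposito, Critical heat current
fluctuations in Curie-Weiss model in and out of equilibrium, arXiv:2411.19643.

\bibitem{landim} C. Landim and I. Seo, Metastability of non-reversible,
mean-field Potts model with three spins, arXiv:1607.01925.

\bibitem{geqian} H. Ge and H. Qian, Phys. Rev. Lett. \textbf{103}, 148103 (2009).

\bibitem{maier} R.~S. Maier and D.~L. Stein, Phys. Rev. Lett. \textbf{71},
1783 (1993); J. Stat. Phys. \textbf{83}, 291 (1996).

\bibitem{fw} M.~I. Freidlin and A.~D. Wentzell,
\textit{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, 2012).

\bibitem{bs} V.~S. Borkar and R. Sundaresan, Asymptotics of the invariant
measure in mean field models with jumps, Stochastic Systems \textbf{2} (2012),
arXiv:1107.4142.

\bibitem{dw} P. Dupuis and H. Wang, Math. Oper. Res. \textbf{32}, 723 (2007).

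\bibitem{wu} F.~Y. Wu, Rev. Mod. Phys. \textbf{54}, 235 (1982).

\bibitem{drw} P. Dupuis, K. Ramanan, and W. Wu, Large deviation principle for
finite-state mean field interacting particle systems, arXiv:1601.06219.

\end{thebibliography}

\end{document}
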